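\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem*{claim}{Claim}
\newcommand{\df}[1]{{\bf\em #1}}

\title{Triangle-free $2$-matchings by subdividing edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a maximum triangle-free simple $2$-matching of a graph $G=(V,E)$ can be computed in $O(|V||E|)$ time. Hartvigsen showed that the problem is solvable in polynomial time, and this bound is due to Paluch.

Our algorithm is a blossom search that runs directly on $G$. It postpones edges that might close a triangle, and it handles overlapping triangles by one operation: a vertex left without edges is inserted into an edge between two of its neighbours. When the search fails, a parity count shows that the current $2$-matching is maximum. No gadgets and no decomposition theorem are needed. The only outside result used is the set union algorithm of Gabow and Tarjan.
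\end{abstract}

\section{Introduction}

A (simple) \emph{$2$-matching} of a simple graph $G=(V,E)$ is a set of edges that has at most two edges at every vertex. It is \emph{triangle-free} if it contains no cycle of length three. Hartvigsen \cite{H84,H24} found a polynomial time algorithm for computing a largest such set, and Paluch \cite{P23} gave a faster one with a shorter analysis. Both are still regarded as complicated \cite{KN25,NT26}, and we know of no other exact algorithm for general graphs.

\medskip
{\em Motivation. } Triangle-free $2$-matchings are a relaxation of Hamiltonian cycles. They are used in approximation algorithms for the traveling salesman problem with distances one and two \cite{AMP18} and for the smallest $2$-edge-connected spanning subgraph \cite{KN23,B25}. The difficulty of the exact algorithms has led to the development of approximation schemes as a substitute \cite{BGJ23,KN25}.

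\medskip
{\em Our results. } We give a new proof of the main result of \cite{P23}.

\begin{theorem}\label{main}
A maximum triangle-free $2$-matching of $G=(V,E)$ can be computed deterministically in $O(|V||E|)$ time.
\end{theorem}

The proof in \cite{P23} first establishes, by a decomposition theorem, that an augmenting path of a restricted kind exists. It then searches for such a path in an auxiliary graph from which half-edges are removed and later restored. This requires an analysis of the possible overlaps of triangles and a separate treatment of special blossoms and safe hinges.

We do not insist that the new $2$-matching differ from the old one by a single path. This allows us to create certain triangles and destroy them afterwards, and the analysis of overlaps reduces to a few lines (Lemma~\ref{disjoint}). Optimality is proved by counting, so the decomposition theorem is neither used nor reproved.

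Several ideas come from earlier work. The underlying search is that of Edmonds \cite{E65}, in the form for $f$-factors, with base edges and sets $I(B)$, used by Gabow \cite{G18}. The count extends the easy direction of Tutte's $f$-factor theorem \cite{T52}. From Paluch \cite{P23} we take the plan of postponing a step that closes a triangle until the search structure changes, and of showing that the triangles responsible are edge-disjoint. Our insertion of a vertex into an edge is closely related to a reduction of Kobayashi and Noguchi \cite{KN25}, who replace two sides of a triangle by the third side and a loop.

\medskip
{\em Related work. } Forbidding all cycles of length at most five makes the problem NP-hard, by a result of Papadimitriou (see \cite{CP80}). For length at most four the complexity is open, and Noguchi and Terao \cite{NT26} give a PTAS. The weighted triangle-free problem has a PTAS \cite{BGKN26}, and it can be solved exactly when the forbidden triangles are edge-disjoint \cite{K22}.

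\section{Preliminaries}

Let $n=|V|$ and $m=|E|$. We discard isolated vertices, so $n\le 2m$. We write $uv$ for an edge and $uvw$ for a triangle. The set of edges that \df{leave} a vertex set $X$, that is, have exactly one end in it, is $\delta(X)$. Symmetric difference is denoted by $\oplus$. To \df{flip} a set of edges $P$ in $N$ is to replace $N$ by $N\oplus P$.

Fix a triangle-free $2$-matching $M$. Add a new vertex $r$ and join every $v\in V$ to $r$ by $2-\deg_M(v)$ parallel edges, called \df{stubs}. We put the stubs into $M$, so that every vertex of $V$ has exactly two $M$-edges. Our goal is to reduce the number of stubs. Triangles are always triangles of $G$ and never contain $r$.

\begin{fact}[Gabow and Tarjan \cite{GT85}]\label{gt}
Suppose that a rooted tree grows to $n$ vertices by the addition of leaves, and that its vertices are partitioned into subtrees. Consider an on-line sequence of $k$ operations, each of which adds a leaf as a new part, unites the part of a vertex with the part of its parent, or returns the topmost vertex of the part of a given vertex. The sequence can be executed in $O(k+n)$ time on a random access machine.
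\end{fact}

\section{Outline}

We grow an alternating tree from $r$ and shrink blossoms until a cycle through $r$ appears. Flipping this cycle, and suitable paths inside the blossoms, removes two stubs.

Suppose that the search has found a way to leave a vertex $u$ with a single edge $ua$, and that $ac\in M$. Giving $u$ the edge $uc$ might close the triangle $uac$, so we \emph{block} $uc$. The count that proves optimality tolerates blocked edges, provided that their triangles are edge-disjoint.

Now suppose that $u$ can be left with no edges at all. Then we may replace $ac$ by the path $a,u,c$, and we say that $u$ \emph{covers} $ac$. This has two uses. First, the search may go on from $u$ to $a$ by removing $ua$, since $u$ regains its degree when it is inserted into $ac$. Second, every other triangle through $ac$ becomes harmless. A solution containing such a triangle does not contain $ua$, and we shall arrange that it leaves $u$ without edges. Inserting $u$ then turns the triangle into a longer cycle. Harmless triangles block nothing, and the blocking triangles that remain turn out to be edge-disjoint.

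\section{Algorithm in more detail}

\subsection{The search}

The search maintains a tree $T$ rooted at $r$, which initially has no other vertex. A vertex $v\in V$ is \df{reached} once it is in $T$, and $\eta(v)$ is the edge to its parent. A reached vertex is \df{even} if $\eta(v)\in M$ and \df{odd} otherwise.

The vertices of $T$ are partitioned into \df{nodes}, each spanning a subtree. The set $\{r\}$ is always a node. Any other node $X$ is a \df{singleton}, which we identify with its vertex, or a \df{blossom}, which has at least two vertices. The \df{base} of $X$ is its topmost vertex $b$, and we put
\[
\eta(X)=\eta(b),\qquad I(X)=(M\cap\delta(X))\oplus\{\eta(X)\}.
\]
The \df{exits} of $\{r\}$ are the stubs. The exits of an even singleton are its non-$M$-edges, and those of an odd singleton are its $M$-edges. The exits of a blossom $B$ are all edges of $\delta(B)$ except $\eta(B)$.

For an even singleton $v$ the set $I(v)$ has one edge, the \df{fixed edge} $f(v)$. It keeps this name when $v$ joins a blossom. For an odd singleton $v$ the set $I(v)$ has three edges. When $v$ joins a blossom, two of them lie on the cycle that forms the blossom, and we define $f(v)$ to be the third.

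The steps below let some vertices \df{cover} edges, permanently, and make some edges temporarily \df{frozen}. A triangle is \df{live} if none of its edges is covered by a vertex outside the triangle. An edge is \df{spent} if it lies on a cycle already found by the step {\sc Merge}. An edge of $M\cup T$ that is not spent is \df{free}.

\begin{definition}
An edge is \df{active} if it is not frozen and either is an exit of two nodes, or is an exit of one node and has an unreached end. A live triangle $uac$ \df{blocks} an active edge $uc\notin M$ if $au$ and $ac$ are free and $a$ is not an odd singleton. We call $a$ the \df{apex}.
\end{definition}

There are four steps. A newly reached vertex always starts as a singleton.

\begin{description}
\item[{\sc Grow}.] Take an active, unblocked edge with an unreached end $x$, and add it to $T$. If $x$ is odd, immediately add also each active $M$-edge from $x$ to an unreached vertex.

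\item[{\sc Merge}.] Take an active, unblocked edge between two nodes. It is the \df{closing edge} of a cycle $C$ in the tree of nodes. If $C$ passes through $r$, it is the \df{final} cycle and the search \df{succeeds}. Otherwise unite the nodes of $C$ into a blossom $B$ and put $C(B)=C$.

\item[{\sc Link}.] Take a live triangle $uac$ such that $u$ is an even singleton, $f(u)=ua$, $ac\in M$, and $a$ is unreached. Add $ua$ to $T$ and call it a \df{link}. Let $u$ cover $ac$, which is the edge $f(a)$. This edge is frozen for as long as $u$ is a singleton.

\item[{\sc Cover}.] Take a triangle $uac$ that blocks $uc$, such that $u$ lies in a blossom, $f(u)=ua$ is in $T$, and $ac$ is not yet covered. Let $u$ cover $ac$.
\end{description}

The order of the steps is arbitrary, except that {\sc Grow} may take a non-$M$-edge only when neither {\sc Link} nor {\sc Grow} along an $M$-edge is possible. The search \df{fails} when {\sc Link} is impossible and every active edge is blocked by a triangle to which {\sc Cover} does not apply. Until it succeeds or fails, some step is possible.

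\subsection{Technical part}

From now on, a \df{cycle} is one found by {\sc Merge}, and its \df{top} is its node nearest to $r$. A tree edge between two nodes of a cycle lies on that cycle. Hence a tree edge is free exactly when it joins two different nodes. Each of the two cycle edges at a singleton $v$ is $\eta(v)$, an exit, or a link $f(v)$.

\begin{observation}\label{fixed}
Let $v$ be even or lie in a blossom, and let $X$ be its node. Then $I(X)$ contains $f(v)$ if $f(v)$ leaves $X$, and it contains no other edge at $v$. Every free edge at $v$ that is not in $T$ equals $f(v)$.
\end{observation}
\begin{proof}
When a blossom $B$ is formed, $\eta(B)$ is the edge $\eta$ of the top, and $\eta(Y)$ lies on $C(B)$ for every other node $Y$ of $C(B)$. So $I(B)$ consists of those edges of the sets $I(Y)$ that leave $B$, and the first statement follows by induction. A free edge at $v$ outside $T$ is an $M$-edge other than $\eta(v)$. It therefore belongs to $I(v)$, whose edges other than $f(v)$ are spent.
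\end{proof}

\begin{lemma}\label{free}
Let $ax\in E$ be free, where $a$ is reached and neither $a$ nor $x$ is an odd singleton. If $ax\ne f(a)$, then $ax\in T$ and $ax=f(x)$. If in addition $x$ is a singleton, then $ax=\eta(a)$ is a link and $x$ covers $f(a)$.
\end{lemma}
\begin{proof}
By Observation~\ref{fixed}, $ax$ is a tree edge, so it joins two nodes. It belongs to the set $I$ of exactly one of them: the parent if $ax\in M$, and the child otherwise. Since $ax\neq f(a)$, we get $ax=f(x)$. The fixed edge of an even singleton can enter $T$ only through {\sc Link}.
\end{proof}

\begin{lemma}\label{cover}
Covering has the following properties.
\begin{enumerate}
\item[(a)] An edge is covered by at most one vertex. If $u$ covers an edge, then $f(u)=ua$ is a tree edge and every edge covered by $u$ contains $a$.
\item[(b)] An edge covered by $u$ lies on no cycle found while $u$ is a singleton.
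\item[(c)] If a live triangle contains an edge covered by {\sc Link}, then it has two $M$-edges and their common end is even.
\item[(d)] If $\eta(v)$ is a link, then $v$ covers nothing.
\end{enumerate}
\end{lemma}
\begin{proof}
Once $u$ covers $ac$, the only triangle through $ac$ that can be live is $uac$. Together with the description of the steps, this gives (a) and (c). An edge covered by {\sc Link} is outside $T$ at that step and is frozen while $u$ is a singleton. An edge covered by {\sc Cover} is still free when $u$ is already in a blossom. This gives (b).

To cover an edge, $v$ must be an end of a non-$M$-edge in a live triangle containing $f(v)$. If $\eta(v)$ is a link, the only candidate is the triangle of that {\sc Link} step, and both of its edges at $v$ are in $M$. This gives (d).
\end{proof}

\begin{lemma}\label{priority}
Let $uac$ be live, with $au,ac\in M$. If $u$ is reached and $a$ is not, then {\sc Link} or {\sc Grow} along an $M$-edge is possible.
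\end{lemma}
\begin{proof}
If $u$ is an even singleton, then $f(u)=ua$ and {\sc Link} applies. Otherwise $ua$ is an exit, and it is not frozen by Lemma~\ref{cover}(c).
\end{proof}

\subsection{The augmentation}\label{aug}

Suppose that the search has succeeded. In this subsection, covered edges and live triangles are those at the end of the search. We start with $N=M$ and flip the final cycle in $N$. We then \df{open} all blossoms in the reverse order of their creation, where opening $B$ flips a part of $C(B)$. Thus each edge is flipped at most once.

A node $X$ \df{deviates} on an edge $g\in\delta(X)$ if $g\in N\oplus I(X)$. When $N=M$, it deviates only on $\eta(X)$. A singleton that deviates only on its edge $\eta$, or only on one exit, has degree $2$ in $N$. A singleton $u$ that deviates only on a link $f(u)$ has degree $0$. We call vertices of degree $0$ in $N$ \df{isolated}.

For a node $X$ of a cycle $C$, the \df{short arc} is the tree path from the top to $X$, and the \df{long arc} is the rest of $C$. The long arc contains the closing edge. Flipping the final cycle means flipping the long arc of $\{r\}$.

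\begin{observation}\label{arcs}
Suppose that $N$ agrees with $M$ on $C$ and we flip an arc of $X$. Then every other node of $C$ deviates on exactly one of its two cycle edges. If $X\neq\{r\}$, it deviates on neither of its cycle edges for the short arc, and on both for the long arc.
\end{observation}
\begin{proof}
Before the flip, the top deviates on neither cycle edge, and every other node $Y$ deviates only on $\eta(Y)$. The flip changes exactly one cycle edge at each of the two ends of the arc, if they are distinct, and both or neither at every other node. For a top $X$ the two arcs are $\emptyset$ and $C$. For any other $X$ the short arc ends with $\eta(X)$ and the long arc ends with the other cycle edge.
\end{proof}

Two of the rules below record a \df{swap} at a vertex $v$. This is a pair of edges at $v$, consisting of $f(v)\notin N$ and another edge that is in $N$ in its place. We maintain the following invariant.

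\begin{quote}
$(*)$ When a blossom $B$ is about to be opened, $N$ agrees with $M$ inside $B$. The edges on which $B$ deviates are those of the swaps recorded at its vertices and exactly one further edge $e(B)$.
\end{quote}

To open $B$, let $v$ be the end of $e(B)$ in $B$, and let $X$ be the node of $C(B)$ that contains $v$. We flip an arc of $X$, chosen by the following rules. The conditions of the first three are mutually exclusive.

\begin{enumerate}
\item[(R1)] \emph{$X$ is a singleton and $f(v)$ is not on $C(B)$.} The two cycle edges at $v$ are both in $I(v)$ or both outside it. So one arc puts both of them in $N$, and the other puts neither. Take both edges if $e(B)=f(v)$ and $v$ covers no edge of $N$. Otherwise take neither.

\item[(R2)] \emph{$f(v)=vw$ is on $C(B)$, $e(B)=vc$, $wc\in N$, and $vwc$ is a live triangle.} Flip the long arc and record the swap $\{vw,vc\}$ at $v$.

\item[(R3)] \emph{$X$ is a blossom, $e(B)=f(v)$, and $\eta(v)$ is a link lying on $C(B)$.} Flip the long arc and record the swap $\{f(v),\eta(v)\}$ at $v$.

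\item[(R4)] In all other cases flip the short arc.
\end{enumerate}

The invariant holds after the final cycle is flipped, and Observation~\ref{arcs} shows that it is preserved. For a blossom $Y\neq X$ of $C(B)$, the edge $e(Y)$ is the cycle edge on which $Y$ deviates. If $X$ is a blossom, then $e(X)=e(B)$ under (R4). Under (R2) and (R3), $e(X)$ is the cycle edge at $X$ that is not in the new swap.

When all blossoms are open, we \df{insert} each isolated vertex $u$: we choose an edge $ac\in N$ covered by $u$ and replace it by $au$ and $uc$. The output is the resulting set without its stubs.

\section{Correctness and running time}

In the next two lemmas, $N$ is the set obtained just before the insertions.

\begin{lemma}\label{degrees}
Every vertex of $V$ has degree $2$ or $0$ in $N$, and every isolated vertex covers an edge of $N$.
\end{lemma}
\begin{proof}
A vertex that lies in no node of any cycle keeps its two $M$-edges. The edges at any other vertex are settled when we treat the cycle on which it is a singleton. Swaps do not change degrees.

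Under (R1), the vertex $v$ has no edge of $N$ off the cycle if $e(B)=f(v)$, and it has two otherwise. So it gets degree $2$, or it is isolated and covers an edge of $N$. That edge is not flipped afterwards, by Lemma~\ref{cover}(b). If $X=\{v\}$ falls under (R2) or (R4), then $v$ is even and has the edge $e(B)$ and exactly one cycle edge.

Every other singleton $u$ of a cycle $C$ deviates, apart from a swap, on one cycle edge only. It has degree $2$ unless that edge is a link $f(u)=ua$. In that case we show that the edge $f(a)=ac$, which $u$ covers, is in $N$. By Lemma~\ref{cover}(b), this $M$-edge lies neither on $C$ nor on an earlier cycle. So it is never flipped unless $C=C(B)$ for a blossom $B$ and $c\notin B$. Assume this, so that $ac\in I(B)$.

No swap at $a$ is recorded before $B$ is opened. Indeed, (R2) would need a live triangle through $ac$ whose third vertex is outside $B$, whereas that vertex can only be $u$. Rule (R3) would need $\eta(a)$ to lie on a cycle other than $C$. Hence $ac\in N$ unless $e(B)=ac$. If $e(B)=ac$, then either (R3) applies, or (R1) applies and takes both edges, since $a$ covers nothing by Lemma~\ref{cover}(d). In both cases $ua\in N$, so $u$ does not deviate on $ua$, a contradiction.
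\end{proof}

After a swap by (R2), the set $N$ contains $vc$ and $wc$ but not $vw$. Since degrees are at most $2$,
\begin{equation}\label{safe}
\text{none of the vertices $v,w,c$ of an application of (R2) lies on a triangle of $N$.}
\end{equation}

\begin{lemma}\label{triangles}
Every triangle $t\subseteq N$ has an edge covered by an isolated vertex.
\end{lemma}
\begin{proof}
\emph{Case 1: $t$ is not live at the end of the search.} Then a vertex $u\notin t$ covers an edge $ac$ of $t$, where $f(u)=ua$. Both $N$-edges at $a$ are in $t$, so $ua\notin N$. There is no swap at $u$, by \eqref{safe} and Lemma~\ref{cover}(d). We show that $u$ is isolated.

If $u$ never joins a blossom, then it is an even singleton that deviates on $f(u)$, and the flip of the final cycle has isolated it. Otherwise let $B$ be the first blossom containing $u$. Suppose that $ua$ is on $C(B)$. Then $X\neq\{u\}$ when $B$ is opened, since otherwise (R4) would apply and keep $ua$ in $N$. So $u$ deviates only on $ua$ and is isolated. If the tree edge $ua$ is not on $C(B)$, then it leaves $B$, and $(*)$ gives $e(B)=ua$. By Lemma~\ref{cover}(b), $ac$ is in $N$ at that time, so (R1) isolates $u$.

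\medskip
\emph{Case 2: $t$ is live throughout the search.} We derive a contradiction.

\begin{claim}
Let $u$ be a vertex of $t$ in a blossom $B$. Let $g\ne\eta(B)$ be a non-$M$-edge of $t$ at $u$ that leaves $B$. Then $g=e(B)$, and the other edge of $t$ at $u$ is not on $C(B)$.
\end{claim}

The blossom $B$ deviates on $g$. There is no swap by (R2) at $u$, by \eqref{safe}, and swaps by (R3) consist of $M$-edges. So $g=e(B)$, and $g\ne f(u)$. Suppose that the other edge $uw$ is on $C(B)$. Rule (R1) would exclude it from $N$, and (R2) and (R3) are not used, so $B$ is opened by (R4). Then $uw\in I(X)$, and so $uw=f(u)$. But the third edge of $t$ leaves $B$ and is therefore already in $N$, so (R2) applies. This contradiction proves the claim.

\smallskip
Since $M$ is triangle-free, $t$ has a non-$M$-edge, and every such edge was taken by {\sc Grow} or {\sc Merge}. Let $e=uc$ be the last one taken, let $w$ be the third vertex of $t$, and consider the moment just before $e$ is taken. Each of $wu$ and $wc$ is free or spent. If, say, $wu$ lies on a cycle $C(B)$, then $e$ leaves $B$ and $e\ne\eta(B)$, contrary to the claim. So both edges are free. Since $t$ does not block $e$, the vertex $w$ is an odd singleton. By Lemma~\ref{cover}(c), no edge of $t$ is ever frozen. We show that $e$ is a closing edge and that its cycle is $t$.

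Suppose first that $wu,wc\in M$. By Lemma~\ref{priority} and the order of steps, $u$ and $c$ were unreached when $w$ was added. So they became children of $w$ in the same step, and $e$ closes the cycle $t$.

Otherwise we may assume that $wu=\eta(w)$ and $wc\in M$. Then $c$ was reached no later than in the step that added $w$, so $e$ is a closing edge. The vertex $u$ is a singleton, because in a blossom $B$ the claim would make both $uw$ and $e$ equal to $e(B)$. The edge $uw$ lies on the cycle closed by $e$. For if not, then either that cycle is final and $uw\notin N$, or $uw$ leaves the new blossom and the claim fails for $g=uw$. Neither $uw$ nor $e$ is $\eta(u)$, so $u$ is the top, and the cycle descends through $w$ to the node of $c$. Thus $c$ was unreached when $w$ was added. It follows that $\eta(c)=wc$, and again the cycle is $t$.

Both cycle edges at $w$ belong to $I(w)$ and to $N$, so $w$ deviates on neither. By Observation~\ref{arcs}, the arc flipped on this cycle was the short arc of $w$. It does not contain the closing edge, so $e\notin N$, a contradiction.
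\end{proof}

\begin{lemma}\label{success}
If the search succeeds, the output is a triangle-free $2$-matching with one more edge of $G$ than $M$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{degrees} and~\ref{cover}(a), the isolated vertices are inserted into distinct edges of $N$, after which every vertex of $V$ has degree $2$. Exactly two stubs have been removed. Subdividing edges creates no triangle. Finally, let $t$ be a triangle of $N$ and let $u$ be the vertex given by Lemma~\ref{triangles}, with $f(u)=ua$. Then $u$ is inserted into an edge of $N$ at $a$. Both such edges are in $t$, so $t$ is destroyed.
\end{proof}

Now suppose that the search fails. For every active edge, choose a triangle that blocks it and to which {\sc Cover} does not apply. No vertex of a chosen triangle is an odd singleton, because an odd singleton has no exit outside $M$. The apex is reached by Lemma~\ref{priority}.

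\begin{lemma}\label{disjoint}
The chosen triangles are edge-disjoint.
\end{lemma}
\begin{proof}
Each has exactly one edge outside $M\cup T$, namely the edge for which it was chosen. So an edge $g$ shared by two of them, $t$ and $t'$, is free. It is not covered, since both triangles are live. Write $t=xay$ with apex $a$ and $g=ax$.

If $ay\ne f(a)$, then $ay=f(y)$ is a tree edge by Lemma~\ref{free}. As {\sc Cover} does not apply to $t$, the vertex $y$ is a singleton. By the same lemma, therefore,
\begin{equation}\label{alt}
ay=f(a),\qquad\text{or}\qquad ay=\eta(a)\text{ and $y$ covers }f(a).
\end{equation}
In both cases $g\ne f(a)$, and hence $g=f(x)$. The same argument shows that $g$ is not the fixed edge of the apex of $t'$. So this apex is $a$ as well, and $t'=xay'$, where $y'\neq y$ also satisfies \eqref{alt}. By symmetry we may assume that $ay'=f(a)$ and that $y$ covers it. Then $t'$ is not live, a contradiction.
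\end{proof}

\begin{lemma}\label{failure}
If the search fails, then $M\cap E$ is a maximum triangle-free $2$-matching.
\end{lemma}
\begin{proof}
Take any triangle-free $2$-matching and complete it with new stubs, regarded as non-$M$-edges, to a set $N$ of degree $2$ at every vertex of $V$. Let $D=M\oplus N$. We show that $N$ has at least as many stubs as $M$.

Give each end $v\in V$ of each edge $g$ a \emph{value}. It is $0$ if $v$ is unreached or $g$ lies inside a node. Otherwise it is $+1$ if $g$ is an exit of the node of $v$, and $-1$ if it is not. We make one adjustment. If the base $a$ of a blossom was reached by a link and $f(a)$ is still frozen and leaves the blossom, we exchange the values of $\eta(a)$ and $f(a)$ at $a$. Each blossom then has exactly one \emph{negative end}, with value $-1$, and it is at the base. Let $S$ be the sum of the values of the ends of all edges of $D$.

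\smallskip
\emph{Summing by nodes.} A singleton contributes $0$, since it has equally many edges of $M\setminus N$ and of $N\setminus M$. For a blossom $B$ the number $|D\cap\delta(B)|$ is even, because all degrees in $D$ are even. At most one of its terms is negative, so it contributes at least $0$. Thus $S\ge0$.

\smallskip
\emph{Summing by edges.} A stub of $M$ is not active, so its end is reached and has value $-1$. A stub of $N$ contributes at most $1$. An edge of $G$ that is not active contributes at most $0$. This is immediate from the definition of an active edge, except for a frozen edge $f(a)$ that is not inside a node and for the corresponding link $ua$. The former has value $-1$ at $a$, and the latter has value $-1$ at the singleton $u$. So if $N$ contains no active edge, then
\begin{equation}\label{count}
0\le S\le(\text{number of stubs of }N)-(\text{number of stubs of }M).
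\end{equation}

\emph{Active edges in $N$.} For each such edge, we change the way its chosen triangle $t$ is counted. For a vertex $x$ of $t$, let $p$ and $q$ be its degrees in $M\cap t$ and $N\cap t$. Replace the terms of $S$ coming from the edges of $t$ at $x$ by a single term $\psi(x)$, defined as follows.
\begin{itemize}
\item If $x$ is unreached, then $\psi(x)=0$. If it is a singleton, then $\psi(x)=q-p$. In these cases nothing has changed.
\item If $x$ is in a blossom and $q-p$ is even, then $\psi(x)=0$.
\item If $x$ is in a blossom and $q-p$ is odd, then $\psi(x)=-1$ when an edge of $t$ has a negative end at $x$, and $\psi(x)=1$ otherwise.
\end{itemize}
By Lemma~\ref{disjoint}, these replacements do not interfere with each other. Each blossom still contributes an even sum of terms from $\{-1,0,1\}$, at most one of them negative. So the new sum $S$ is nonnegative. To obtain \eqref{count}, it remains to show that $\sum_{x\in t}\psi(x)\le0$.

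The set $N$ contains one or two edges of $t$, so $\sum_{x\in t}|q-1|=1$. We always have $\psi(x)\le|q-p|$. This is at most $|q-1|$ if $p=1$, and at most $|q-1|+1$ otherwise. Call $x$ \emph{good} if it is a singleton with $p=2$, or if it lies in a blossom, $p$ is even, and an edge of $t$ has a negative end at $x$. A good vertex satisfies $\psi(x)\le|q-1|-1$.

If $t$ has two $M$-edges, then they meet at the apex. Both are free, so the apex is even and is the base of its node, and hence it is good. The other two vertices have $p=1$.

Otherwise $t$ has one or two free non-$M$-edges. Each is $\eta(x)$ for an odd vertex $x$, which is the base of a blossom. Both $M$-edges at $x$ are spent, so $p=0$ and $x$ is good. Thus either one vertex is good and the other two have $p=1$, or two vertices are good. In every case $\sum_{x\in t}\psi(x)\le 1-1=0$.
\end{proof}

\begin{lemma}\label{time}
The search and the augmentation take $O(m)$ time.
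\end{lemma}
\begin{proof}
We maintain the nodes by Fact~\ref{gt}. A cycle is found by climbing alternately from its two end nodes, in a number of operations proportional to its length. The total length of all cycles is $O(n)$. Before the search, one pass over the edges lists the triangles with two $M$-edges, so that {\sc Link} can be tested in constant time. The apex of a triangle blocking $uc$ is an $M$-neighbour or the parent of $u$ or $c$, since otherwise $au$ and $ac$ would both equal $\eta(a)$. So over the whole search an edge has at most six possible blocking triangles, and they can be tested in constant time.

We keep a set of edges to be examined, from which $M$-edges are taken first. An edge enters this set when one of its ends is reached or first joins a blossom, and when it ceases to be frozen. Initially the set contains the stubs. To examine an edge, we apply {\sc Grow}, {\sc Merge} or {\sc Link} to it if possible. If it is blocked, we choose a blocking triangle, apply {\sc Cover} to it as long as possible, and let the edge wait on the two free edges of the triangle. It re-enters the set when one of these becomes spent or covered.

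The apex of a waiting edge is reached, by Lemma~\ref{priority}. So its triangle keeps blocking it, and {\sc Cover} remains inapplicable, until the edge re-enters the set. Hence the search has failed if the set becomes empty. Each edge enters the set $O(1)$ times, so the search takes $O(m)$ time.

For the augmentation, number the vertices so that each blossom is an interval. When $B$ is opened, the node $X$ is then found by scanning $C(B)$. The conditions of (R2) and (R3) take constant time to test, since degrees in $N$ remain bounded. The list of edges covered by a vertex is scanned once for (R1) and once for its insertion. The total time is $O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Start with the empty $2$-matching, and repeat the search and the augmentation until a search fails. By Lemma~\ref{success}, each successful round produces a triangle-free $2$-matching with one more edge, so there are at most $n+1$ rounds. The last $2$-matching is maximum by Lemma~\ref{failure}, and the total time is $O(nm)$ by Lemma~\ref{time}.
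\end{proof}

{\em Remark. } Suppose that only a prescribed family of triangles is forbidden, and that membership in it can be tested in constant time. Call a triangle live only if it also belongs to the family, and read Lemma~\ref{triangles} for forbidden triangles. The same proof then gives an $O(nm)$ algorithm for this more general problem, for which a PTAS was given in \cite{KN25}.

\end{document}
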